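# Relating TMD and Collinear Factorization to All Orders with Exact Kinematics

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a $W$-term for the $W+Y$ method that is correct at leading power whenever any one of $q_T/Q$, $1-\hat x$ and $1-\hat z$ is small. Its integral over $q_T$ contains every delta function and plus distribution of the collinear coefficient functions, at all orders in $\alpha_s$ and in all partonic channels. It has the Collins-Soper-Sterman form, needs no cutoff at large $q_T$, and vanishes beyond the kinematic limit even after resummation. For the Drell-Yan process the all-order accuracy follows from existing factorization theorems. For semi-inclusive deep inelastic scattering (SIDIS) it is conditional on their crossed forms. At first order in SIDIS we show directly that $W$ and $Y$ are separately non-negative at $q_T>0$, and we bound $Y$ uniformly.

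## I. Introduction

A cross section with hard scale $Q$ and measured transverse momentum $q_T$ obeys transverse-momentum-dependent (TMD) factorization for $q_T\ll Q$, and collinear factorization for $q_T\sim Q$. Collins, Soper and Sterman (CSS) combined the two in the form $W+Y$ [1]. Their $W$ is the Fourier transform of a function $\tilde W(b)$ that vanishes at $b=0$. It therefore integrates to zero.

Collins, Gamberg, Prokudin, Rogers, Sato and Wang (CGPRSW) [2] replaced it by

$$
\Xi\!\left(\frac{q_T}{Q},\eta\right)\int\frac{d^2\mathbf b}{(2\pi)^2}\,e^{i\mathbf q_T\cdot\mathbf b}\,
\tilde W\!\left(\sqrt{b^2+\frac{b_0^2}{C_5^2Q^2}}\right),
\tag{1}
$$

where $b_0=2e^{-\gamma_E}$ and $\Xi$ is a cutoff function. The integral of Eq. (1) reproduces the parton model. Three problems remain.

- The agreement ends at order $\alpha_s^0$. At the next order, the Mellin moments of the integrated cross section grow like $\ln^2N$, and those of Eq. (1) grow at most like $\ln N$. The dominant corrections at large momentum fraction are left in the unresummed $Y$-term.

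- In SIDIS the cross section vanishes for $q_T^2>Q^2(1-x)(1-z)/(xz)$. At large $x$ or $z$ this limit lies well below $Q$. Equation (1) extends beyond it and has to be canceled by $Y$.

- The quantities $C_5$, $\eta$ and $\Xi$ affect $W$ at first order in $\alpha_s$, but nothing determines them.

All three arise because the TMD approximation drops the small light-cone components of the emitted momenta. Those components limit $q_T$, and they matter at leading power when a partonic momentum fraction approaches one. We keep them, by using fully unintegrated correlation functions, and then bring the result back to the CSS form.

Section II lists our requirements and discusses earlier work. Sections III and IV fix the notation and state the factorization results that we use. In Sec. V we define $W$ and establish its accuracy. In Sec. VI we resum it and show that the kinematic limit survives. Sections VII and VIII treat the $Y$-term and the integrated cross section. Section IX gives the complete first-order calculation for SIDIS, and Sec. X summarizes what has and has not been shown.

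## II. Guiding Principles

We strengthen the requirements of Ref. [2] as follows.

1. For $q_T\ll Q$, $W$ should reduce to the usual TMD formula, with the usual evolution kernels and nonperturbative functions.
2. It should also be correct at leading power when either partonic momentum fraction tends to one, for any value of the other and any allowed $q_T$.
3. Its integral should contain all singular terms of collinear factorization, at every order.
4. It should vanish outside the physical region, both order by order and after resummation.
5. $W$ and $Y$ should be separately independent of the renormalization scale, up to truncation errors.

Several of these requirements have been met separately, and our construction uses that work.

Modified logarithms [3] fix the integral of the sum $W+Y$, but $W$ alone has the first defect listed above. Nadolsky, Stump and Yuan rescaled $x$ and $z$ to imitate exact kinematics [4]. Later studies control the relation between integrated TMD functions and collinear densities [5]. That relation concerns a single correlation function, and it does not supply the process-dependent threshold terms.

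Joint resummation [6] covers small $q_T$ together with the limit in which all radiation is soft. Muselli, Forte and Ridolfi [7] arranged that its integral reproduces inclusive threshold resummation. A sum of the type $N^2+b^2Q^2/4$, which will reappear below, occurs in their work. These methods do not cover the limit in which only one momentum fraction tends to one.

Lustermans, Michel and Tackmann (LMT) [8] derived factorization in that limit for Drell-Yan production, including the $q_T$ dependence. They added the two one-sided limits and subtracted the overlap. The sum does not satisfy TMD factorization from order $\alpha_s^2$ on, as we note in Sec. V. Mistlberger and Vita [9] combined the two limits as a product, for the cross section integrated over $q_T$. The integrated one-sided limits of SIDIS were resummed in Ref. [10].

Collins, Rogers and Staśto advocated fully unintegrated functions as a way to keep exact kinematics [11]. The closest precedent for our starting formula is due to Mantry and Petriello [12]. They wrote the Higgs spectrum at $q_T\ll Q$ as a convolution of two such functions and an inverse soft function, with the momentum fractions shifted by the recoil. We take this structure from them. What we add is its accuracy outside the TMD limit, a resummed CSS form with exact support, and the resulting $W+Y$ method.

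## III. Kinematics and Limits

We write the collinear factorization formula as

$$
\Gamma(x,z,\mathbf q_T)=\sum_{i,l}\int\frac{d\hat x}{\hat x}\frac{d\hat z}{\hat z}\,
\hat\Gamma_{il}(\hat x,\hat z,\mathbf q_T)\,f_i(x/\hat x)\,d_l(z/\hat z).
\tag{2}
$$

Hats denote massless partonic quantities.

For SIDIS, $\Gamma$ is the azimuthally averaged transverse structure function and $q_T=P_{hT}/z$. It is normalized to $\sum_je_j^2f_jd_j\,\delta^2(\mathbf q_T)$ at lowest order.

For Drell-Yan production, $d$ is the second parton density, $x=q^+/P_A^+$ and $z=q^-/P_B^-$. There $Q^2$ stands for the squared transverse mass $q^+q^-=q^2+q_T^2$, as in Ref. [8]. When discussing limits we cut $\Gamma$ off smoothly before $q^2$ reaches zero, which affects none of them.

Define

$$
u=\frac{1-\hat x}{\hat x},\qquad v=\frac{1-\hat z}{\hat z},\qquad \beta=\frac{bQ}{2}.
\tag{3}
$$

The squared mass of the unobserved partons is $Q^2uv-q_T^2$ for Drell-Yan, and $\hat z(Q^2uv-q_T^2)$ for SIDIS. In both cases $\hat\Gamma$ is supported in the cone

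$$
V=\{(u,v,\mathbf k):\ u\ge0,\ v\ge0,\ k^2\le Q^2uv\}.
\tag{4}
$$

The cone is closed under addition, since by the Cauchy-Schwarz inequality

$$
\Big|\sum_n\mathbf k_n\Big|\le Q\sum_n\sqrt{u_nv_n}\le Q\Big(\sum_nu_n\sum_nv_n\Big)^{1/2}.
\tag{5}
$$

Coefficient functions are distributions, so we define limits with test functions. Let $\langle\hat\Gamma,\varphi\rangle=\int d\hat x\,d\hat z\,d^2\mathbf q_T\,\hat\Gamma\varphi$, with $\varphi$ smooth and of compact support in $u$ and $v$. The three limits are $\lambda\to0$ in

$$
\begin{aligned}
\mathrm L_T:&\quad\varphi_\lambda=\varphi(u,v)\,e^{-i\mathbf q_T\cdot\mathbf b/\sqrt\lambda},\qquad b\ne0,\\
\mathrm L_x:&\quad\varphi_\lambda=\varphi(u/\lambda,\,v,\,\mathbf q_T/\sqrt\lambda),\\
\mathrm L_z:&\quad\varphi_\lambda=\varphi(u,\,v/\lambda,\,\mathbf q_T/\sqrt\lambda).
\end{aligned}
\tag{6}
$$

Leading-power terms give polynomials in $\ln\lambda$. We write $A\simeq A'$ if $\langle A-A',\varphi_\lambda\rangle=O(\lambda^a)$ with $a>0$, for every $\varphi$ and at each order in $\alpha_s$. Logarithms multiplying $\lambda^a$ are absorbed by lowering $a$ slightly.

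The limit $\mathrm L_T$ is the TMD limit. In $\mathrm L_x$ and $\mathrm L_z$ the allowed range of $q_T$ shrinks, and $q_T$ may lie anywhere within it.

## IV. Review of Factorization and Basic Formulas

We need three matrix elements.

- The fully unintegrated parton density $B_j(x;v,\mathbf k)$ has transverse virtuality $t=Q^2v$ [12,13].
- The fully unintegrated fragmentation function $G_j(z;u,\mathbf k)$ has squared jet mass $s=Q^2u$ [13]. Here $z\mathbf k$ is the hadron's momentum transverse to the jet. For Drell-Yan, $G$ is the function $B$ of the second hadron.
- The fully differential soft function is $S(u,v,\mathbf k)$ [14].

At lowest order these are $f_j$, $d_j$ and $1$, times delta functions of the remaining arguments. At short distances $B_j=\sum_iI_{ji}\otimes f_i$ and $G_j=\sum_lJ_{jl}\otimes d_l$. Using Eq. (3) for the momentum fractions, we regard each of $I$, $J$ and $S$ as a distribution in $(u,v,\mathbf k)$. Their transforms are

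$$
\begin{aligned}
\tilde B_j(x,\tau,b)&=\int dv\,d^2\mathbf k\;e^{-\tau v-i\mathbf b\cdot\mathbf k}B_j,\\
\tilde G_j(z,\sigma,b)&=\int du\,d^2\mathbf k\;e^{-\sigma u-i\mathbf b\cdot\mathbf k}G_j,\\
\tilde S(\sigma\tau,b)&=\int du\,dv\,d^2\mathbf k\;e^{-\sigma u-\tau v-i\mathbf b\cdot\mathbf k}S.
\end{aligned}
\tag{7}
$$

We write $\bar\sigma=\sigma e^{\gamma_E}$ and $\bar\tau=\tau e^{\gamma_E}$. The usual TMD hard factor is $H_j$, and it vanishes when $j$ is a gluon.

The following properties are our inputs.

**(A) Support and scaling** [13,14]. The distributions $I$, $J$ and $S$ are supported in $V$. Apart from polynomials in $\ln\lambda$, $I$ is invariant under $(v,k^2)\to\lambda(v,k^2)$, $J$ under $(u,k^2)\to\lambda(u,k^2)$, and $S$ under both.

**(B) Renormalization** [8,13,14]. With $\ell_\mu=\ln(\mu^2/Q^2)$,

$$
\begin{aligned}
\frac{d\ln\tilde B}{d\ln\mu}&=\gamma_K(\ell_\mu+\ln\bar\tau)+\gamma_B,&
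\frac{d\ln\tilde G}{d\ln\mu}&=\gamma_K(\ell_\mu+\ln\bar\sigma)+\gamma_B,\\
\frac{d\ln\tilde S}{d\ln\mu}&=\gamma_K(\ell_\mu+\ln\bar\sigma\bar\tau)+\gamma_S,&
\frac{d\ln H}{d\ln\mu}&=-\gamma_K\ell_\mu-2\gamma .
\end{aligned}
\tag{8}
$$

Here $\gamma_K$ and $\gamma$ are the CSS anomalous dimensions, and $2\gamma_B-\gamma_S=2\gamma$.

**(C) One-sided threshold factorization.**

$$
\hat\Gamma_{il}\simeq H_i\,J_{il}\quad\text{in }\mathrm L_x,\qquad
\hat\Gamma_{il}\simeq H_l\,I_{li}\quad\text{in }\mathrm L_z.
\tag{9}
$$

For Drell-Yan this is the partonic form of Eq. (12) of LMT and its mirror image. Flavor labels on the second leg then refer to antiquarks.

**(D) Eikonal limit.**

$$
I_{ji}\simeq\delta_{ji}\,S\quad\text{in }\mathrm L_x,\qquad
J_{jl}\simeq\delta_{jl}\,S\quad\text{in }\mathrm L_z.
\tag{10}
$$

This expresses the agreement of (C) with fully differential soft factorization [14] when both fractions tend to one. See Eqs. (16)–(20) of LMT and their remark on the $q_T$ dependence.

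**(E) TMD limit.** In $\mathrm L_T$, the transform of $\hat\Gamma_{il}$ tends to $\sum_jH_j\tilde C^{\rm pdf}_{ji}\tilde C^{\rm ff}_{jl}$, where the $\tilde C$ are the short-distance coefficients of the TMD functions [1]. Also, for $\beta\to\infty$,

$$
\frac{\tilde I_{ji}(\hat x,\tau,b)\,\tilde J_{jl}(\hat z,\sigma,b)}{\tilde S(\sigma\tau,b)}
=\tilde C^{\rm pdf}_{ji}(\hat x,b)\,\tilde C^{\rm ff}_{jl}(\hat z,b)+O(\beta^{-2a}).
\tag{11}
$$

In this limit the Laplace factors act as the exponential rapidity regulator, and Eq. (11) defines the product of TMD functions in that scheme [14,15]. We also use it after inverting the Laplace transforms, when the right side acquires a factor $\delta(u)\delta(v)$. That form corresponds to the refactorization of Ref. [16].

At $\mu_b=b_0/b$, the right side of Eq. (11) equals the usual logarithm-free CSS coefficients times $\exp[\mathcal K\ln(Q^2/\mu_b^2)]$. Here $\mathcal K(\alpha_s(\mu_b))=\tilde K(b;\mu_b)$ is the Collins-Soper kernel, which is of order $\alpha_s^2$ at this scale.

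For SIDIS we do not know of a published $q_T$-differential statement of (C) and (D). Appendix A explains why the crossed forms are expected. Our all-order accuracy statements for SIDIS are conditional on them.

## V. Modified $W$-Term

Let

$$
\tilde{\mathcal W}(x,z;\sigma,\tau,b)=\sum_jH_j\,
\frac{\tilde B_j(x,\tau,b)\,\tilde G_j(z,\sigma,b)}{\tilde S(\sigma\tau,b)},
\tag{12}
$$

and let $\mathcal W(x,z;u',v',\mathbf q_T)$ be its inverse Laplace-Fourier transform. We define

$$
W(x,z,\mathbf q_T)=\int\frac{du'\,dv'}{(1+u')(1+v')}\;
\mathcal W\big(x(1+u'),\,z(1+v');\,u',v',\mathbf q_T\big).
\tag{13}
$$

Any smooth weight equal to one at the origin would give the same all-order accuracy. The weight in Eq. (13) also gives the positivity found in Sec. IX.

The short-distance expansion of $W$ has the form of Eq. (2). Give the arguments of $I$, $J$ and the convolution inverse $S^{-1}$ the labels $1$, $2$ and $3$. Then the coefficient function is given by

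$$
\langle\hat W_{il},\varphi\rangle=\sum_jH_j
\left\langle I_{ji}\,J_{jl}\,S^{-1},\;
\frac{\varphi(u,v,\mathbf k_1+\mathbf k_2+\mathbf k_3)}{(1+u')^2(1+v')^2}\right\rangle,
\tag{14}
$$

where

$$
\begin{aligned}
u'&=u_2+u_3,& 1+u&=(1+u_1)(1+u'),\\
v'&=v_1+v_3,& 1+v&=(1+v_2)(1+v').
\end{aligned}
\tag{15}
$$

The extra factors of $1+u'$ and $1+v'$ in Eq. (14) are the Jacobians of the rescalings.

Moments with $x^{N-1}z^{M-1}$ take a simple form. From $(1+u')^{-N-1}=\int_0^\infty d\sigma\,\sigma^Ne^{-\sigma(1+u')}/N!$ we get

$$
\begin{gathered}
\tilde W(N,M,b)=\mathbb E\big[\tilde{\mathcal W}(N,M;\sigma,\tau,b)\big],\\
\mathbb E[F]\equiv\int_0^\infty\! d\sigma\,d\tau\,\frac{\sigma^N\tau^Me^{-\sigma-\tau}}{N!\,M!}\,F .
\end{gathered}
\tag{16}
$$

### A. Scale independence and support

The four anomalous dimensions in Eq. (8) cancel in Eq. (12) for every $\sigma$ and $\tau$. Thus $W$ is exactly independent of $\mu$.

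The series $S^{-1}=\sum_n(\delta-S)^{*n}$ terminates at each order, so $S^{-1}$ is supported in $V$ by Eq. (5). Equation (15) gives $u\ge u_1+u_2+u_3$ and $v\ge v_1+v_2+v_3$. A second use of Eq. (5) shows that $\hat W$ is supported in $V$ at every order.

### B. Accuracy

We now show that (A)–(E) imply

$$
\hat W_{il}\simeq\hat\Gamma_{il}\qquad\text{in each of }\mathrm L_T,\ \mathrm L_x,\ \mathrm L_z .
\tag{17}
$$

In $\mathrm L_T$, the exponential in $\varphi_\lambda$ performs the three transverse Fourier transforms in Eq. (14). The rest of the test function is smooth in $(u_1,v_2,u',v')$, with compact support in the positive orthant. By Eq. (11) we may replace the three factors by $\delta(u')\delta(v')\tilde C^{\rm pdf}\tilde C^{\rm ff}$. The weight is then one, $u=u_1$ and $v=v_2$. This is the TMD limit of $\hat\Gamma$.

In $\mathrm L_x$, the inequalities of Sec. V A force $u_n=O(\lambda)$, $v_n=O(1)$ and $k_n=O(\sqrt\lambda\,Q)$ for $n=1,2,3$. Put $u_n=\lambda\bar u_n$ and $\mathbf k_n=\sqrt\lambda\,\bar{\mathbf k}_n$. The variables now range over a fixed compact set, and the test function in Eq. (14) equals

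$$
\psi=(1+v')^{-2}\,\varphi\big(\bar u_1+\bar u_2+\bar u_3,\;v,\;\bar{\mathbf k}_1+\bar{\mathbf k}_2+\bar{\mathbf k}_3\big)
$$

plus a remainder that is $O(\lambda)$ together with all its derivatives.

In the barred variables, $J$ and $S^{-1}$ are polynomials in $\ln\lambda$ with fixed distributions as coefficients, by (A). By (D), $I_{ji}$ equals $\delta_{ji}S$ up to $O(\lambda^a)$. A family of distributions that is bounded on each test function is uniformly bounded on bounded sets of test functions, by the Banach-Steinhaus theorem. These estimates therefore hold inside the triple product. With a power-suppressed error we may drop the remainder and replace $I_{ji}$ by $\delta_{ji}S$.

Now $\psi$ depends on the first and third factors only through the sums $\bar u_1+\bar u_3$, $v_1+v_3$ and $\bar{\mathbf k}_1+\bar{\mathbf k}_3$. The identity $S*S^{-1}=\delta$ sets these sums to zero. Then $v'=0$ and $v=v_2$, and what remains is $H_i\langle J_{il},\varphi_\lambda\rangle$. By (C) this is the limit of $\hat\Gamma_{il}$.

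Exchanging the two legs gives $\mathrm L_z$ and completes the proof of Eq. (17).

The product in Eq. (12) is essential. In the additive combination $H(I\,\delta+\delta\,J-S)$, at least one leg keeps the flavor of a quark, so the channel $i=l=g$ vanishes. But the TMD limit of that channel contains $\tilde C^{\rm pdf}_{qg}\tilde C^{\rm ff}_{qg}$, which grows like $\alpha_s^2\ln^2\beta$.

## VI. Evolution and the Modified $b_*$-Prescription

### A. The CSS form

Define

$$
b_c^2=b^2+\frac{4\sigma\tau}{Q^2},\qquad
\mu_c=\frac{b_0}{b_c},\qquad
L(\mu)=\ln\frac{Q^2}{\bar\sigma\bar\tau\mu^2}.
\tag{18}
$$

Thus $L(\mu_c)=\ln(1+\beta^2/\sigma\tau)$. The length $b_c$ is the Lorentz-invariant separation of the two vertices in the soft function. It is the argument of $\tilde W$ in Eq. (1), with $C_5^{-2}$ replaced by $\bar\sigma\bar\tau$.

We evaluate Eq. (12) at $\mu_c$, evolve $H$ from $Q$, and extract a factor $e^{\mathcal KL}$. The remaining coefficient is

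$$
C^{\rm New}_{j,il}=\left[\frac{\tilde I_{ji}\,\tilde J_{jl}}{\tilde S}\right]_{\mu=\mu_c}
e^{-\mathcal K(\alpha_s(\mu_c))\,L(\mu_c)} .
\tag{19}
$$

It is a series in $\alpha_s(\mu_c)$, whose coefficients depend on $b$ and $Q$ only through $\beta$. They contain no large logarithms in any of the three limits:

- At fixed $\sigma$ and $\tau$ they are continuous for $\beta\ge0$. For $\beta\to\infty$, Eq. (11) shows that $C^{\rm New}$ tends to the CSS coefficients times $(\bar\sigma\bar\tau)^{\mathcal K}$.
- For $N\to\infty$ at fixed $\beta^2/N$, the average in Eq. (16) forces $\sigma/N\to1$, and (D) gives $\tilde I/\tilde S\to1$. The factors $\tilde J$ and $L$ at $\mu_c$ depend on $\sigma$ only through $\beta^2/\sigma$. The limit $M\to\infty$ is symmetric.

Large distances are treated by the usual $b_*$ method, applied to $b_c$:

$$
\mu_*^2=\frac{b_0^2}{b_*^2(b_c)}=\mu_0^2+\frac{b_0^2}{b_c^2},\qquad \mu_0\equiv\frac{b_0}{b_{\max}} .
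\tag{20}
$$

Our resummed formula is

$$
\begin{aligned}
\tilde{\mathcal W}_{\rm New}={}&\sum_{j,i,l}H_j(\mu=Q)\,
\big[C^{\rm New}_{j,il}\otimes f_i\otimes d_l\big]_{\mu_*}\;\tilde W_{\rm NP}(x,z,b_c)\\
&\times\exp\left\{\mathcal K(\alpha_s(\mu_*))\,L(\mu_*)
+\int_{\mu_*}^{Q}\frac{d\mu}{\mu}\left[2\gamma-\gamma_K\ln\frac{Q^2}{\mu^2}\right]\right\}.
\end{aligned}
\tag{21}
$$

The subscript $\mu_*$ gives the scale of $\alpha_s$, $f$ and $d$. The factor $\tilde W_{\rm NP}$ is the standard nonperturbative factor [1,2], which tends to one like a power at small distances. Inserting Eq. (21) in Eq. (13) defines $W_{\rm New}$.

With $\mu_*=\mu_c$ and $\tilde W_{\rm NP}=1$, Eq. (21) is identical to the short-distance expansion of Eq. (12). It therefore reproduces that expansion for $b\ll1/m$, where $m$ is a hadronic scale. For $b\gg1/Q$ the dependence on $\sigma$ and $\tau$ cancels, and Eq. (21) becomes the ordinary CSS formula, including its nonperturbative part. Both statements hold up to power corrections and truncation errors. The two ranges overlap at $b\sim(mQ)^{-1/2}$, so together they cover all $b$.

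Equation (21) thus resums the logarithms of all three limits, including those in flavor-changing channels.

### B. The kinematic limit after resummation

Setting the scale as a function of $b$ alone generally destroys the support of $W$. The choice in Eq. (18) preserves it. We make two assumptions about the ingredients of Eq. (21).

1. The number of flavors is fixed, and $\alpha_s$ is analytic in $\mu^2$ away from $(-\infty,\Lambda^2]$, with $\Lambda<\mu_0$. This holds for the usual solutions expanded in $1/\ln(\mu^2/\Lambda^2)$.
2. For some $\delta>0$, $\tilde W_{\rm NP}$ is analytic and polynomially bounded in $\operatorname{Re}b_c\ge\delta$. It is smooth in $x$ and $z$, and its derivatives obey locally uniform bounds of the same kind.

An example is $\exp[-g(\sqrt{b_c^2+b_1^2}-b_1)]$ with $g\ge0$, which is Gaussian at small distances and exponential at large ones. A pure Gaussian violates the second assumption.

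We claim that, for any truncation of the coefficients and anomalous dimensions,

$$
W_{\rm New}(x,z,\mathbf q_T)=0\qquad\text{for}\qquad q_T^2>Q^2\,\frac{(1-x)(1-z)}{xz}.
\tag{22}
$$

The proof uses the Paley-Wiener-Schwartz theorem for cones [17]. Let a closed convex cone contain no line. If a function is analytic and polynomially bounded when the real part of its argument lies in a translate of the dual cone, then it is the Laplace transform of a distribution supported in the cone.

Regard $Z=(\sigma,\tau,i\mathbf b)$ as a complex Minkowski vector with $Z^2=4\sigma\tau/Q^2+\mathbf b^2=b_c^2$. The dual of $V$ is the forward cone of this metric. Write $Z=A+iA'$, with $A$ in a forward translate of that cone on which $A^2\ge\delta^2$. There $\operatorname{Re}\sigma$ and $\operatorname{Re}\tau$ are bounded away from zero.

In the rest frame of $A$,

$$
b_c^2=(A_0+iA_0')^2+|\mathbf A'|^2 .
$$

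The first term lies on the parabola $\operatorname{Re}\sqrt\zeta=A_0$. The second moves it to the right, into the region $\operatorname{Re}\sqrt\zeta\ge A_0$. Hence

$$
\operatorname{Re}b_c\ge\sqrt{A^2}\ge\delta .
\tag{23}
$$

It follows that $1/b_c$ lies in the disk with diameter $[0,1/\delta]$. The square of this disk is a compact set that meets $(-\infty,0]$ only at zero. By Eq. (20), $\mu_*^2$ therefore stays in a compact set that avoids $(-\infty,\Lambda^2]$. In particular, the Landau singularity is never reached.

On this set, $\alpha_s(\mu_*)$ and the integral in Eq. (21) are analytic and bounded. The factor $e^{\mathcal KL}$ and all powers of $\ln b_c$, $\ln\sigma$ and $\ln\tau$ are analytic and polynomially bounded. So are the moments $f_i(N;\mu_*)$ and $d_l(M;\mu_*)$ at large $\operatorname{Re}N$ and $\operatorname{Re}M$, because the collinear anomalous dimensions grow only logarithmically.

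The scale dependence of a fixed-order coefficient is polynomial in $\ln\mu$. So, apart from $\tilde W_{\rm NP}$, Eq. (21) is a finite sum of products of two factors.

- The first is the transform of perturbative distributions supported in $V$, as in Eq. (14).
- The second consists of the functions just bounded. By the theorem, its inverse transform has momentum fractions at most one and carries a vector $(u_4,v_4,\mathbf k_4)\in V$.

By the same theorem and Eq. (23), $\tilde W_{\rm NP}$ supplies one more vector in $V$. The new vectors add to $u'$, $v'$ and $\mathbf q_T$. As in Sec. V A, we obtain $(1-x)/x\ge\sum_nu_n$ and $(1-z)/z\ge\sum_nv_n$. Equation (5) then gives Eq. (22).

This proof does not use (C), (D) or (E), so it applies equally to both processes.

## VII. Modified $Y$-Term

Suppose that $\hat\Gamma$ is known through order $\alpha_s^n$, and keep the ingredients of Eq. (21) at least through that order. We define

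$$
\hat Y=\hat\Gamma-\hat W,\qquad
Y_{\rm New}=X(q_T)\,\big[\hat Y\big]_{\le n}\otimes f\otimes d ,
\tag{24}
$$

at $\mu=Q$. As in Ref. [2], the smooth function $X$ switches $Y$ off for $q_T\lesssim m$.

The subtraction argument of Ref. [2] requires that $W$ approximate the cross section for $q_T\ll Q$, and that its collinear expansion be subtracted in $Y$. Both conditions hold here. At fixed $x$ and $z$, and apart from perturbative truncation errors, that argument gives

$$
\Gamma=W_{\rm New}+Y_{\rm New}+O\big((m/Q)^c\big)\,\Gamma,\qquad c>0 .
\tag{25}
$$

The improvement lies in $\hat Y$. It is supported in $V$, and it is power suppressed in all three limits by Eq. (17). It also obeys the same renormalization group equation as $\hat\Gamma$. By Eq. (22), neither term in Eq. (25) extends beyond the kinematic limit, and so no function $\Xi$ is needed.

## VIII. Connection with $q_T$-Integrated Cross Sections

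The support of $W$ is bounded in $q_T$, so its integral is its transform at $b=0$. Therefore $\int d^2\mathbf q_T\,\hat W$ is an ordinary collinear coefficient function.

At any fixed order, the integrated remainder can be written

$$
\int d^2\mathbf q_T\,\hat Y=\delta(u)A_{-1}(v)+\sum_{p\ge0}\left[\frac{\ln^pu}{u}\right]_+A_p(v)+R(u,v).
\tag{26}
$$

The sum is finite, the $A_p$ are distributions in $v$, and $R$ is integrable at $u=0$.

Apply Eq. (17) in $\mathrm L_x$ to the test function $\varphi_1(u/\lambda)\varphi_2(v)$, with $\varphi_1(0)=1$. The left side of Eq. (26) tends to zero, and so does the contribution of $R$. If $A_p$ were the nonzero coefficient with largest $p\ge-1$, it would give a nonzero multiple of $\ln^{p+1}\lambda$ for a suitable $\varphi_2$. No other term could cancel it. Hence every $A_p$ vanishes. The limit $\mathrm L_z$ gives the same conclusion for $v$.

We have shown that, **at every order and in every channel, the integral of $\hat W$ contains all terms of the collinear coefficient function that involve a delta function or plus distribution in either variable, with their exact dependence on the other variable.**

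For Drell-Yan one usually integrates at fixed pair mass and rapidity. In $\mathrm L_x$ this replaces $u$ by $u+q_T^2/(2Q^2)+O(\lambda^2)$ and changes $v$ and $Q^2$ by relative amounts $O(\lambda)$. The resulting test function is of the type allowed in Eq. (6), up to $O(\lambda)$, so the conclusion is unchanged.

No choice of $C_5$ and $\Xi$ gives Eq. (1) this property. Its integral is a weighted average of $\tilde W(b)$. At $\mu=Q$ and order $\alpha_s/2\pi$, the quark-channel coefficient of $\tilde W(b)$ is

$$
C_F(3\ell-\ell^2)-\ell\,(P_N+P_M)+O(1),\qquad \ell=\ln\frac{Q^2b^2}{b_0^2}.
\tag{27}
$$

Here $P_N\sim-2C_F\ln N$ is the moment of the splitting function, and $O(1)$ is bounded at large $N$ and $M$. An average with weights independent of $N$ grows at most like $\ln N$. The true coefficient grows like $C_F\ln^2(NM)$ [10].

The integral of $W_{\rm New}+Y_{\rm New}$ is the fixed-order result plus resummed threshold terms of higher order. One may instead want the fixed-order sum rule of Ref. [3]. For that, replace $\sigma\tau$ by $e^{-2\gamma_E}$ in Eq. (18), and truncate the product $HC^{\rm New}$ at order $n$. At $b=0$ we then have $\mu_c=Q$ and a vanishing exponent, so the sum rule holds up to powers of $m/Q$. In this variant Eq. (22) is guaranteed only through order $n$.

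## IX. Demonstration

We now calculate the first-order terms for SIDIS, without assuming (C), (D) or (E). We set $\mu=Q$, drop the hats on $x$ and $z$, and omit a factor $e_q^2\alpha_s/2\pi$.

At this order, each coefficient function is its own $q_T$ integral times $\delta(q_T^2-Q^2uv)/\pi$. In $b$ space this factor is the smooth function $J_0(2\beta\sqrt{uv})$, so the product with plus distributions is well defined. We denote the integrated coefficients of $\hat\Gamma$, $\hat W$ and $\hat Y$ by $c$, $w$ and $y$. The first index labels the incoming parton and the second the fragmenting one. The known ingredients are collected in Appendix B.

The weight in Eq. (14) converts plus distributions according to

$$
\frac{dv}{(1+v)^2}\left[\frac1v\right]_+=\frac{z\,dz}{(1-z)_+}.
\tag{28}
$$

The two sides agree for $v>0$. A lower cutoff $\epsilon$ on $v$ is a cutoff $\epsilon+O(\epsilon^2)$ on $1-z$, so no delta function is generated.

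In $H^{(1)}+I^{(1)}+J^{(1)}-S^{(1)}$, the terms $[\ln u/u]_+$ and $[\ln v/v]_+$ of $S$ cancel those of $J$ and $I$. The coefficient of $C_F\delta(1-x)\delta(1-z)$ is $(\zeta_2-8)-2\zeta_2+\zeta_2=-8$. All terms with a delta function then agree with the corresponding terms $\Delta_{il}$ of the exact result, and

$$
\begin{aligned}
w_{qq}&=\Delta_{qq}+C_F\,\frac{z(1-x)^2+x(1+z^2)}{(1-x)_+(1-z)_+},\\
w_{qg}&=\Delta_{qg}+C_F\,\frac{x\,p_g(z)}{(1-x)_+},\qquad
w_{gq}=\Delta_{gq}+T_R\,\frac{z\,p_q(x)}{(1-z)_+}.
\end{aligned}
\tag{29}
$$

Here $p_q(x)=x^2+(1-x)^2$ and $p_g(z)=[1+(1-z)^2]/z$. We subtract Eq. (29) from Eq. (B3), using

$$
x^2+z^2-z(1-x)^2-x(1+z^2)=-(x+z)(1-x)(1-z).
$$

The result is

$$
\begin{aligned}
y_{qq}&=C_F\big[1+xz+(1-x)(1-z)\big],\\
y_{qg}&=C_F\left[\frac{1-x+z^2}{z}+2x(1-z)\right],\\
y_{gq}&=T_R\,p_q(x)\,\frac{1-z}{z}.
\end{aligned}
\tag{30}
$$

No distributions remain, which confirms Sec. VIII at this order. There are three further consequences.

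First, for $q_T>0$ all the expressions in Eqs. (29) and (30) are non-negative. With non-negative $f$ and $d$, the first-order terms satisfy $0\le W\le\Gamma$ and $0\le Y\le\Gamma$. There is no cancellation between $W$ and $Y$ anywhere in phase space.

Second, in the quark channel $y_{qq}\le2C_F$. For $q_T>0$, Eq. (B3) and $x^2+z^2\ge2xz$ give $c_{qq}\ge2C_F/(uv)$. Since $uv=q_T^2/Q^2$,

$$
0\le Y^{(1)}_{qq}\le\frac{q_T^2}{Q^2}\,\Gamma^{(1)}_{qq}.
\tag{31}
$$

This holds for any non-negative $f$ and $d$, however close the hadronic $x$ and $z$ are to one.

Third, one bound covers the three limits and all regions between them. Elementary integration gives

$$
\int_0^\infty du\,dv\,e^{-\sigma u-\tau v}J_0(2\beta\sqrt{uv})=\frac1{\sigma\tau+\beta^2}.
$$

The right side is a concave function of $1/\sigma\tau$, and $\mathbb E[1/\sigma\tau]=1/NM$. By Jensen's inequality,

$$
0<\int_0^1dx\,dz\,x^{N-1}z^{M-1}J_0(2\beta\sqrt{uv})
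=\mathbb E\!\left[\frac1{\sigma\tau+\beta^2}\right]\le\frac1{NM+\beta^2}.
\tag{32}
$$

Each line of Eq. (30) is a sum of monomials $x^pz^r$ with $p\ge0$ and $r\ge-1$, and these merely shift $N$ and $M$. The absolute values of the coefficients add up to $6C_F$, $7C_F$ and $10T_R$. Thus in every channel, for real $N>0$, $M>1$ and all $b$,

$$
\big|\tilde Y^{(1)}_{il}(N,M,b)\big|\le\frac{10}{N(M-1)+b^2Q^2/4}.
\tag{33}
$$

At $b=0$ the remainder falls like $1/NM$. With Eq. (1), the same quantity grows like $C_F\ln^2(NM)$.

## X. Summary

The $W$-term of Eqs. (13) and (21) has the CSS form. The constant $C_5$ is replaced by variables conjugate to the light-cone recoil, and the cutoff $\Xi$ is absent. The term is correct at leading power at small $q_T$ and in both one-sided threshold limits. Its integral supplies all the distributions of the collinear coefficient functions at every order, where the construction of Ref. [2] supplies the Born term. It also obeys the exact kinematic limit after resummation.

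The results have the following limitations.

- The all-order accuracy rests on the inputs of Sec. IV. For SIDIS, two of them are assumed in crossed form beyond first order.
- The all-order statement treats the three limits separately. Positivity and the uniform bound (33) have been proved only at first order.
- Exact support after resummation requires an analytic nonperturbative model.
- Logarithms at the edge $q_T^2=Q^2uv$, with neither $u$ nor $v$ small, are not resummed.

We have made no numerical study. The effect of the new $W$-term on fits at low $Q$ remains to be determined.

## Appendix A: The Crossed Threshold Formulas

We give the region analysis that supports (C) and (D) for SIDIS. It is the argument of Refs. [8,18] with one leg crossed, and we do not offer it as an independent proof.

For $u=O(\lambda)$, the whole final state has squared mass $Q^2u$ and forms one jet. For $v=O(\lambda)$, each unobserved parton has a scalar product $O(\lambda Q^2)$ with the incoming parton, and is soft or collinear to it.

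In either case there is one collinear sector with a scale. In massless graphs, the regions collinear to the other leg are scaleless. The hard region gives $H$. The collinear sector couples to the other leg through a Wilson line and gives $J$ or $I$, which is Eq. (9). When the remaining momentum fraction also tends to one, all radiation is soft and both legs become Wilson lines, which is Eq. (10).

For $\hat x\to1$, the result is the endpoint formula of inclusive scattering with the jet function replaced by a fragmenting jet function, following the rule of Ref. [19]. The limit collinear to the observed hadron was obtained by crossing in Ref. [18]. The structure of both integrated limits agrees with Ref. [10].

Finally, the squared jet mass differs by $k^2$ from the light-cone variable used in the exponential regulator. At large $b$ this changes Eq. (11) only at relative order $\sigma/\beta^2$.

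## Appendix B: Low Order Expressions

We list coefficients of $\alpha_s/2\pi$ at $\mu=Q$, omitting the factor $\delta(k^2-Q^2uv)/\pi$. Let $\mathcal L_p(v)=[\ln^pv/v]_+$, subtracted on $[0,1]$, and

$$
E_\pm(x)=(1+x^2)\left[\frac{\ln(1-x)}{1-x}\right]_+\pm\frac{1+x^2}{1-x}\ln x+1-x .
$$

The correlation functions are [13,14,20]

$$
\begin{aligned}
I^{(1)}_{qq}/C_F&=2\mathcal L_1(v)\delta(1-x)+\mathcal L_0(v)\frac{1+x^2}{(1-x)_+}+\delta(v)\big[E_-(x)-\zeta_2\delta(1-x)\big],\\
J^{(1)}_{qq}/C_F&=2\mathcal L_1(u)\delta(1-z)+\mathcal L_0(u)\frac{1+z^2}{(1-z)_+}+\delta(u)\big[E_+(z)-\zeta_2\delta(1-z)\big],\\
I^{(1)}_{qg}/T_R&=\mathcal L_0(v)\,p_q(x)+\delta(v)\big[p_q(x)\ln u+2x(1-x)\big],\\
J^{(1)}_{qg}/C_F&=\mathcal L_0(u)\,p_g(z)+\delta(u)\big[p_g(z)\ln\!\big(z(1-z)\big)+z\big],\\
S^{(1)}/C_F&=2\mathcal L_1(u)\delta(v)+2\delta(u)\mathcal L_1(v)+2\mathcal L_0(u)\mathcal L_0(v)-\zeta_2\delta(u)\delta(v).
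\end{aligned}
\tag{B1}
$$

The SIDIS hard factor is $H^{(1)}=C_F(\zeta_2-8)$.

The terms of the exact coefficient functions [21] that contain delta functions are

$$
\begin{aligned}
\Delta_{qq}&=C_F\big[-8\,\delta(1-x)\delta(1-z)+\delta(1-z)E_-(x)+\delta(1-x)E_+(z)\big],\\
\Delta_{qg}&=C_F\,\delta(1-x)\big[p_g(z)\ln\!\big(z(1-z)\big)+z\big],\\
\Delta_{gq}&=T_R\,\delta(1-z)\big[p_q(x)\ln u+2x(1-x)\big].
\end{aligned}
\tag{B2}
$$

The full coefficient functions are

$$
\begin{aligned}
c_{qq}&=\Delta_{qq}+C_F\left[\frac{x^2+z^2}{(1-x)_+(1-z)_+}+2(1+xz)\right],\\
c_{qg}&=\Delta_{qg}+C_F\left[\frac{p_g(z)}{(1-x)_+}+2(1+x-xz)-\frac{1+x}{z}\right],\\
c_{gq}&=\Delta_{gq}+T_R\,p_q(x)\left[\frac1{(1-z)_+}+\frac1z-2\right].
\end{aligned}
\tag{B3}
$$

As a check on Eq. (19), take $N\simeq\sigma$ and $M\simeq\tau$ both large, so that $C^{\rm New}$ reduces to $\tilde S$ at first order. With $r=\sigma\tau/(\sigma\tau+\beta^2)$, its coefficient at $\mu_c$ is

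$$
C_F\left[\ln^2r+\zeta_2+2\,\mathrm{Li}_2\!\left(\frac{r-1}{r}\right)\right]
=C_F\big[\zeta_2-2\,\mathrm{Li}_2(1-r)\big].
$$

This is bounded. It runs from the threshold constant $C_F\zeta_2$ at $b=0$ to the TMD constant $-C_F\zeta_2$ at large $b$.

## References

[1] J. C. Collins, D. E. Soper and G. Sterman, Nucl. Phys. B **250**, 199 (1985); J. Collins, *Foundations of Perturbative QCD* (Cambridge University Press, 2011).

[2] J. Collins, L. Gamberg, A. Prokudin, T. C. Rogers, N. Sato and B. Wang, Phys. Rev. D **94**, 034014 (2016), arXiv:1605.00671.

[3] G. Parisi and R. Petronzio, Nucl. Phys. B **154**, 427 (1979); G. Bozzi, S. Catani, D. de Florian and M. Grazzini, Nucl. Phys. B **737**, 73 (2006).

[4] P. Nadolsky, D. R. Stump and C.-P. Yuan, Phys. Rev. D **61**, 014003 (2000).

[5] M. A. Ebert, J. K. L. Michel, I. W. Stewart and Z. Sun, arXiv:2201.07237; J. O. Gonzalez-Hernandez, T. C. Rogers and N. Sato, arXiv:2205.05750; O. del Rio, A. Prokudin, I. Scimemi and A. Vladimirov, arXiv:2402.01836.

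[6] E. Laenen, G. Sterman and W. Vogelsang, hep-ph/0010080; G. Lustermans, W. J. Waalewijn and L. Zeune, arXiv:1605.02740; Z.-B. Kang, K. Samanta, D. Y. Shao and Y.-L. Zeng, arXiv:2211.08341.

[7] C. Muselli, S. Forte and G. Ridolfi, arXiv:1701.01464.

[8] G. Lustermans, J. K. L. Michel and F. J. Tackmann, arXiv:1908.00985.

[9] B. Mistlberger and G. Vita, arXiv:2502.17548; F. Devoto, B. Mistlberger and G. Vita, arXiv:2610.22533.

[10] S. Forte, G. Ridolfi and F. Ventola, arXiv:2601.06245.

[11] J. C. Collins, T. C. Rogers and A. M. Staśto, arXiv:0708.2833.

[12] S. Mantry and F. Petriello, arXiv:0911.4135.

[13] A. Jain, M. Procura and W. J. Waalewijn, arXiv:1110.0839.

[14] Y. Li, D. Neill and H. X. Zhu, arXiv:1604.00392.

[15] M.-X. Luo, X. Wang, X. Xu, L. L. Yang, T.-Z. Yang and H. X. Zhu, arXiv:1908.03831.

[16] M. Procura, W. J. Waalewijn and L. Zeune, arXiv:1410.6483.

[17] V. S. Vladimirov, *Methods of the Theory of Generalized Functions* (Taylor & Francis, 2002).

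[18] M. A. Ebert, B. Mistlberger and G. Vita, arXiv:2006.03055 and arXiv:2012.07853.

[19] M. Procura and I. W. Stewart, arXiv:0911.4980.

[20] I. W. Stewart, F. J. Tackmann and W. J. Waalewijn, arXiv:1002.2213; A. Jain, M. Procura and W. J. Waalewijn, arXiv:1101.4953.

[21] D. de Florian, M. Stratmann and W. Vogelsang, Phys. Rev. D **57**, 5811 (1998).
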